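\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmain}{Theorem 3.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Outline}{Outline of the paper}
\newtheorem*{Notation}{Notation}

\begin{document}

\begin{frontmatter}
\title{A short proof of a bound on the size of the Schur multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalithasan, Mavely and Thomas bounded the order of the Schur multiplier of a finite $p$-group $G$ in terms of $|G|$, $|\gamma_2G|$, $d(G)$, $d(G/Z)$ and $d(\gamma_2G/\gamma_3G)$. We give a short proof of their bound, for every prime and every nilpotency class. Once the generators of $G/Z$ are well chosen, the bound follows from a direct count in a covering group and Pascal's rule. No special basis of commutators, linear independence theorem or extremal graph theory is needed.
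\end{abstract}

\begin{keyword}
Schur multiplier \sep $p$-groups \sep Covering group \sep Alternating forms \sep Breadth
\MSC[2020] 20J05 \sep 20D15 \sep 15A75
\end{keyword}
\end{frontmatter}

\section{Introduction}

Upper bounds for the order of the Schur multiplier $M(G)$ of a finite $p$-group go back to J.~A.~Green \cite{Green56}, and they have been refined many times by bringing in further invariants of $G$; see, for instance, \cite{EW,KMT,MT,Rai17,Rai23}. Much of the recent work starts from the inequality
\begin{equation}\label{EWineq}
|M(G)|\,|\gamma_2G|\,|\operatorname{Im}\Psi_2|\leq |M(G^{ab})|\prod_{i\geq 2}\bigl|\gamma_iG/\gamma_{i+1}G\otimes (G/Z)^{ab}\bigr|
\end{equation}
of Ellis and Wiegold \cite[Proposition 1]{EW}. Here $\operatorname{Im}\Psi_2$ is the subgroup of $\gamma_2G/\gamma_3G\otimes (G/Z)^{ab}$ generated by the Jacobi elements $[x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y$. By estimating this subgroup, Kalithasan, Mavely and Thomas obtained the following result \cite[Theorem 3.3]{KMT}. It sharpens a bound of Rai and extends the bound for special $p$-groups in \cite{MT}. The purpose of this note is to prove it more simply.

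\begin{thmain}
Suppose that $G$ is a group of order $p^n$ with $|\gamma_2G|=p^k$, and put $d=d(G)$, $\delta=d(G/Z)$ and $k'=d(\gamma_2G/\gamma_3G)$. Write $\binom{\delta}{2}-k'=\binom{r}{2}+t$ with integers $0\leq t<r$. Then
\[|M(G)|\leq p^{\frac12(d-1)(n+k)-k(d-\delta)-\binom{\delta}{3}+\binom{r}{3}+\binom{t}{2}}.\]
\end{thmain}

The proof in \cite{KMT} begins with an arbitrary minimal generating set of $G/Z$. It selects a basis of commutators greedily, orders the triples of generators, and shows that certain Jacobi elements are linearly independent. These elements are counted by means of the sharp bound for the number of triangles in a graph with a given number of edges \cite[Theorem 2.5]{MT}, and the result is inserted in \eqref{EWineq}. The triangle bound is a case of the Kruskal--Katona theorem, which also has a version for exterior algebras \cite{AHH}. Magidin \cite[Section 5]{Mag} had earlier reached the same function $\binom r3+\binom t2$ in a closely related linear problem. He removes one basis vector at a time and compares binomial sums in several cases.

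We also remove one generator at a time, but we choose the hyperplane that remains. With the right choice, Pascal's rule is the only fact about binomial coefficients that is required. The Jacobi identity is then used only to see that $[[g_a,g_b],g_{j+1}]$ is redundant when $a,b\leq j$, so no independence has to be proved. We do not assume \eqref{EWineq} or any form of the Kruskal--Katona theorem. Apart from elementary facts about commutators and $p$-groups, the proof of Theorem \ref{main} quotes only the existence of a covering group.

The ingredients have the following sources. Proposition \ref{count} adapts the argument behind \eqref{EWineq}. Lemma \ref{breadth} is a bilinear version of the bound for the derived subgroup in terms of the breadth, due to Bride \cite{Bride} in class two and to Vaughan-Lee \cite{VL} in general. In the form stated here it is a case of Wiegold's conjecture, which Skutin proved for $p$-groups and for nilpotent Lie algebras \cite{Sk1,Sk2}. Its statement is therefore not new; we prove it in one paragraph, over any field. Finally, passing to a good hyperplane in order to bound growth is the idea of M.~Green's proof of Macaulay's theorem \cite{Green89}, and summing dimensions along a flag is familiar from Cartan's test for involutivity.

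\begin{Outline}
Section 2 is linear algebra. Given a subspace $K$ of $\Lambda^2U$, we find a flag in $U$ whose exterior squares have small intersections with $K$. In Section 3 we bound $|M(G)|$ in terms of any ordered generating set of $G/Z$, and obtain Theorem \ref{main} by taking the generators along that flag. We then record the consequences for $H^2(G,\mathbb Z/p\mathbb Z)$ and for arbitrary finite groups. The separate results of \cite{KMT} on special $p$-groups and on sharpness are not treated here.
\end{Outline}

\begin{Notation}
We write $\gamma_iG$ for the terms of the lower central series of $G$, $Z$ for its center, $\Phi(G)$ for its Frattini subgroup, $G^{ab}$ for $G/\gamma_2G$, and $d(G)$ for its least number of generators. Vector spaces are finite dimensional. A \emph{flag} in a space $U$ of dimension $\delta$ is a chain of subspaces $U_0\subset U_1\subset\dots\subset U_\delta=U$ with $\dim U_j=j$. As usual, $\binom ab=0$ for $0\leq a<b$.
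\end{Notation}

\section{Constructing a flag from a space of alternating forms}

The field is arbitrary in this section.

\subsection{Finding a vector of large breadth}

Let $K$ be a space of alternating bilinear forms on a vector space $X$. For $x\in X$, denote the image and the kernel of the linear map $K\to X^*$, $\varphi\mapsto\varphi(x,\cdot)$, by
\[K(x)=\{\varphi(x,\cdot)\mid\varphi\in K\},\qquad K_x=\{\varphi\in K\mid\varphi(x,\cdot)=0\}.\]
Thus $\dim K_x=\dim K-\dim K(x)$. The number $\dim K(x)$ plays the role of the breadth of $x$. We need the next lemma only for $Y=0$; the subspace $Y$ is there to carry the induction.

\begin{lemma}\label{breadth}
Let $r\geq1$ and $\dim K>\binom r2$. For every proper subspace $Y$ of $X$, there is a vector $y\notin Y$ with $\dim K(y)\geq r$.
\end{lemma}

\begin{proof}
We use induction on $r$. Since $K\neq0$ and $X\setminus Y$ spans $X$, there are $x\notin Y$ and $\varphi\in K$ with $\varphi(x,\cdot)\neq0$. If $\dim K(x)\geq r$, as always happens when $r=1$, take $y=x$. Otherwise $\dim K_x>\binom r2-(r-1)=\binom{r-1}2$. The induction hypothesis, applied to $K_x$ and the proper subspace $\ker\varphi(x,\cdot)$, gives a vector $y$ with
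\[\varphi(x,y)\neq0\qquad\text{and}\qquad\dim K_x(y)\geq r-1.\]
Replacing $y$ by $y+x$ changes neither $\varphi(x,y)$ nor $K_x(y)$. As $x\notin Y$, we may therefore assume that $y\notin Y$. Every functional in $K_x(y)$ vanishes at $x$, whereas $\varphi(y,\cdot)$ does not. Hence $K(y)$ properly contains $K_x(y)$, and $\dim K(y)\geq r$.
\end{proof}

\subsection{Construction of the flag}

We regard the elements of $\Lambda^2U$ as alternating forms on $X=U^*$, by the rule $(u\wedge v)(x,y)=x(u)y(v)-x(v)y(u)$. If $K$ is a subspace of $\Lambda^2U$ and $0\neq y\in U^*$, then
\begin{equation}\label{restrict}
K_y=K\cap\Lambda^2W,\qquad\text{where }W=\ker y.
\end{equation}
Indeed, fix $u$ with $y(u)=1$. Any $\varphi\in\Lambda^2U$ can be written as $u\wedge w+\varphi'$ with $w\in W$ and $\varphi'\in\Lambda^2W$, and then $\varphi(y,\cdot)$ is evaluation at $w$.

\begin{prop}\label{flag}
Let $\dim U=\delta$, and let $K$ be a subspace of $\Lambda^2U$ with $\dim K\leq\binom r2+t$, where $0\leq t\leq r$. Then $U$ has a flag such that
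\[\sum_{j=0}^{\delta-1}\dim(K\cap\Lambda^2U_j)\leq\binom r3+\binom t2.\]
\end{prop}

\begin{proof}
We use induction on $r$. If $r=0$, then $K=0$ and any flag will do. Let $r\geq1$. If $\dim K\leq\binom r2=\binom{r-1}2+(r-1)$, the induction hypothesis gives a flag for which the sum is at most $\binom{r-1}3+\binom{r-1}2=\binom r3$.

Otherwise $t\geq1$, and Lemma \ref{breadth} together with \eqref{restrict} gives a hyperplane $U_{\delta-1}$ with
\[\dim(K\cap\Lambda^2U_{\delta-1})\leq\dim K-r\leq\binom{r-1}2+(t-1).\]
By the induction hypothesis for $K\cap\Lambda^2U_{\delta-1}$, this hyperplane has a flag with
\[\sum_{j=0}^{\delta-2}\dim(K\cap\Lambda^2U_j)\leq\binom{r-1}3+\binom{t-1}2.\]
Add the two inequalities and apply Pascal's rule.
\end{proof}

\textbf{Example (Reordering a basis is not enough):} Let $U$ have basis $u_1,\dots,u_4$, and let $K$ be spanned by $u_1\wedge u_2$ and $u_3\wedge u_4$. With $r=2$ and $t=1$, the bound in Proposition \ref{flag} is $0$. Every hyperplane $W$ spanned by three of the $u_i$ has $K\cap\Lambda^2W\neq0$. The hyperplane spanned by $u_1-u_3$, $u_2$ and $u_4$ has $K\cap\Lambda^2W=0$, as required.

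\section{Bounding the size of the Schur multiplier}

By a theorem of Schur, every finite group $G$ has a \emph{covering group}: a finite group $E$ with a subgroup $M\leq Z(E)\cap\gamma_2E$ such that $M\cong M(G)$ and $E/M\cong G$ (see \cite[Chapter 2]{Karp}). We use three standard facts about commutators in a group $E$ (see \cite[Kapitel III]{Hup}):
\begin{enumerate}
\item[(i)] The commutator map $\gamma_iE\times E\to\gamma_{i+1}E/\gamma_{i+2}E$ is a homomorphism in each variable.
\item[(ii)] If $L\leq E$ and $[[L,E],E]=1$, then $[\gamma_2E,L]=1$. This is a case of the three subgroups lemma.
\item[(iii)] $[[x,y],z]\,[[y,z],x]\,[[z,x],y]\in\gamma_4E$ for all $x,y,z\in E$.
\end{enumerate}

\begin{prop}\label{count}
Let $G$ be a group of order $p^n$ with $|\gamma_2G|=p^k$ and $d(G)=d$, and let $g_1,\dots,g_\delta$ generate $G$ modulo $Z$. Let $D_j$ be the subgroup of $\gamma_2G/\gamma_3G$ generated by the images of the commutators $[g_a,g_b]$ with $a,b\leq j$. Then
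\[|M(G)|\prod_{j=0}^{\delta-1}|D_j|\leq p^{\frac12(d-1)(n-k)+k(\delta-1)}.\]
\end{prop}

\begin{proof}
Let $E$ be a covering group of $G=E/M$. Write the abelian groups $G_i=\gamma_iG/\gamma_{i+1}G$ and $E_i=\gamma_iE/\gamma_{i+1}E$ additively. Since $E$ is nilpotent and $M\leq\gamma_2E$,
\begin{equation}\label{product}
p^k|M(G)|=|\gamma_2E|=\prod_{i\geq2}|E_i|.
\end{equation}

\textbf{Step 1: The factor $E_2$.} The group $E^{ab}\cong G^{ab}$ is a direct product of $d$ cyclic groups, of orders $p^{e_1},\dots,p^{e_d}$ with $\sum e_a=n-k$. By (i), the commutators of their generators generate $E_2$ and have orders at most $p^{\min(e_a,e_b)}$. Hence
\[\log_p|E_2|\leq\sum_{a<b}\frac{e_a+e_b}{2}=\frac12(d-1)(n-k).\]

\textbf{Step 2: The factors $E_{i+1}$ for $i\geq2$.} As $M$ is central, a commutator in $E$ depends only on the images of its entries in $G$. By (i), taking commutators of lifts therefore defines a map
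\[G_i\times G\to E_{i+1},\qquad(v,g)\mapsto v*g,\]
which is a homomorphism in each variable and whose values generate $E_{i+1}$. By (ii), applied to the preimage of $Z$ in $E$, it vanishes on $G_i\times Z$. Consequently
\begin{equation}\label{sum}
E_{i+1}=G_i*g_1+\dots+G_i*g_\delta.
\end{equation}
Each summand is a homomorphic image of $G_i$, so $|E_{i+1}|\leq|G_i|^\delta$.

\textbf{Step 3: A saving in $E_3$.} Take $i=2$, and let $S_j$ be the sum of the first $j$ summands in \eqref{sum}, so that $S_0=0$ and $S_\delta=E_3$. For $a,b\leq j<\delta$, fact (iii) gives
\[[g_a,g_b]*g_{j+1}=-[g_b,g_{j+1}]*g_a-[g_{j+1},g_a]*g_b\in S_j.\]
Thus $D_j$ lies in the kernel of the surjection $G_2\to S_{j+1}/S_j$ induced by $v\mapsto v*g_{j+1}$. It follows that $|E_3|\leq|G_2|^\delta/\prod_{j=0}^{\delta-1}|D_j|$.

Now substitute these estimates in \eqref{product} and use $\prod_{i\geq2}|G_i|=p^k$.
\end{proof}

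It remains to choose the generators.

\begin{theorem}[{\cite[Theorem 3.3]{KMT}}]\label{main}
Suppose that $G$ is a group of order $p^n$ with $|\gamma_2G|=p^k$, and put $d=d(G)$, $\delta=d(G/Z)$ and $k'=d(\gamma_2G/\gamma_3G)$. Write $\binom{\delta}{2}-k'=\binom{r}{2}+t$ with integers $0\leq t<r$. Then
\[|M(G)|\leq p^{\frac12(d-1)(n+k)-k(d-\delta)-\binom{\delta}{3}+\binom{r}{3}+\binom{t}{2}}.\]
\end{theorem}

\begin{proof}
The $\mathbb F_p$-spaces $U=G/Z\Phi(G)$ and $V=\gamma_2G/(\gamma_2G)^p\gamma_3G$ have dimensions $\delta$ and $k'$. The commutator map $G\times G\to V$ is alternating, is a homomorphism in each variable, and vanishes when an entry lies in $Z\Phi(G)$. It therefore induces a linear surjection $A:\Lambda^2U\to V$, whose kernel $K$ has dimension $\binom r2+t$.

Take a flag in $U$ as in Proposition \ref{flag}, and choose $g_1,\dots,g_\delta\in G$ so that the images of $g_1,\dots,g_j$ span $U_j$ for every $j$. These elements generate $G$ modulo $Z$, by the Burnside basis theorem. The group $D_j$ of Proposition \ref{count} maps onto $A(\Lambda^2U_j)$, and hence
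\[\sum_{j=0}^{\delta-1}\log_p|D_j|\geq\sum_{j=0}^{\delta-1}\left(\binom j2-\dim(K\cap\Lambda^2U_j)\right)\geq\binom\delta3-\binom r3-\binom t2.\]
The theorem now follows from Proposition \ref{count}, because
\[\tfrac12(d-1)(n-k)+k(\delta-1)=\tfrac12(d-1)(n+k)-k(d-\delta).\qedhere\]
\end{proof}

For a finite $p$-group $G$, let $\beta(G)$ denote the bound in Theorem \ref{main}. The two consequences below are deduced as in \cite[Corollary 3.4 and Theorem 3.5]{KMT}.

\begin{corollary}
Every finite $p$-group $G$ satisfies $|H^2(G,\mathbb Z/p\mathbb Z)|\leq p^{d(G)}\beta(G)$.
\end{corollary}

\begin{proof}
By the universal coefficient theorem, the order in question is the product of $|\operatorname{Ext}(G^{ab},\mathbb Z/p\mathbb Z)|=p^{d(G)}$ and $|\operatorname{Hom}(M(G),\mathbb Z/p\mathbb Z)|\leq|M(G)|$.
\end{proof}

\begin{corollary}
Let $G$ be a finite group, and choose a Sylow $p$-subgroup $P_p$ for each prime $p$ dividing $|G|$. Then $|M(G)|\leq\prod_p\beta(P_p)$.
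\end{corollary}

\begin{proof}
The finite abelian group $M(G)\cong H^2(G,\mathbb C^\times)$ is annihilated by $|G|$, and restriction embeds its $p$-primary part in $M(P_p)$ (see \cite[Chapter 2]{Karp}). Apply Theorem \ref{main} to each $P_p$.
\end{proof}

\end{document}
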